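\documentclass{amsart}

\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\newcommand{\hoequiv}{\mathrm{hoequiv}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dfn}{\textbf}
\renewcommand{\phi}{\varphi}

\title{Complete Segal spaces by collapsing an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's theorem that the complete Segal spaces
are the fibrant objects of a cartesian model category.  Completeness is
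imposed by collapsing one edge of a finite complex, and after that no
property of invertible maps is needed.
\end{abstract}

\maketitle

\section{Introduction}

Rezk proposed complete Segal spaces as models for homotopy theories
\cite{rezk}.  A Segal space is a simplicial space $W$ which resembles
the nerve of a category, with a space $W_0$ of objects and a space $W_1$
of maps.  It is complete if the degeneracy $s_0$ is a weak equivalence
from $W_0$ to the subspace $W_{\hoequiv}\subseteq W_1$ of invertible
maps.  The main theorem of that paper \cite[7.2, 7.3]{rezk} makes two
assertions.
\begin{enumerate}
\item[(1)] The complete Segal spaces are the fibrant objects of a
simplicial model structure on simplicial spaces.
\item[(2)] This structure is compatible with cartesian products.  In
particular $W^X$ is a complete Segal space whenever $W$ is one.
\end{enumerate}

To obtain (1) by localization, one has to express completeness as
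locality with respect to a map.  The usual method is to
\emph{represent} the invertible maps, that is, to find a simplicial
space $J$ and prove that $\Map(J,W)\ra W_{\hoequiv}$ is a weak
equivalence.  This means proving that the data which invert a given
invertible map form a contractible space.  It is the longest step in
Rezk's proof.

We show that this step can be left out, and we prove the whole theorem,
with Rezk's definitions, without it \eqref{thm-main}.  Apart from
standard facts about Kan complexes and the Reedy model structure, we
quote only the general existence theorem for left Bousfield
localizations, which Rezk also quotes.

\subsection{Collapsing an edge}

Whether a map of spaces is a weak equivalence can be tested after
pulling it back along any \emph{surjective} fibration.  So it is enough
to cover $W_{\hoequiv}$, and there is no need to represent it.

Let $K$ be the complex made of an edge $\epsilon$ and two triangles,
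which provide a left and a right inverse for $\epsilon$.  The fibration
$\Map(K,W)\ra W_{\hoequiv}$ is surjective, by the definition of an
invertible map.  The pullback of $s_0$ along it is the map
$\Map(K/\epsilon,W)\ra\Map(K,W)$, where $K/\epsilon$ is $K$ with
$\epsilon$ collapsed to a point.  Hence completeness is locality with
respect to
$$K\ra K/\epsilon.$$
The same choice of map gives (2).  The product of a collapsing map with
an interval collapses a square, and a square consists of two triangles.
This argument applies to any edge of any simplicial space, invertible or
not.

\subsection{Other proofs}

Rezk takes $J$ to be the nerve of the free isomorphism, and represents
the invertible maps by an induction over its cells
\cite[6.2, \S11]{rezk}.  He proves separately, using homotopy
monomorphisms, that the space of arrows of a complete Segal space is
complete \cite[\S12]{rezk}.  He later showed that a quotient of the
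$3$-simplex can serve as $J$ \cite[\S10]{rezk-theta}.  Martini builds a
finite complex of this kind into the definition of a category in an
$\infty$-topos, and proves cartesian closure there \cite{martini}.

The shortest treatment we know is the type-theoretic one of Riehl and
Shulman \cite[\S10, Appendix A]{riehl-shulman}.  In effect they take
$J=K$.  They show that inversion data are unique up to contractible
choice, and that a natural transformation is invertible exactly when its
components are, and they deduce that function types inherit
completeness.  One can also reach functor categories through the
comparison with quasi-categories or $\infty$-categories
\cite{joyal-tierney}, \cite{hebestreit-steinebrunner}, at the cost of
developing that theory first.

The proof below needs neither uniqueness of inverses nor a componentwise
criterion for invertibility.  It does not use associativity of
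composition or the homotopy category, and the only homotopy limits in it
are pullbacks.  It does not reprove Rezk's representability theorem or
his description of the weak equivalences between Segal spaces
\cite[6.2, 7.7]{rezk}, which are separate statements.

Several ingredients are borrowed.  The complex $K$ encodes the
bi-invertible maps of \cite[\S4.3]{hott} and \cite{riehl-shulman}.  The
criterion \eqref{prop-criterion} is Rezk's \cite[9.2]{rezk}; we prove it
with his retract argument and an adjunction argument in the manner of
\cite{day} and \cite[\S2]{rezk-theta}.  The proof of \eqref{lemma-prism}
uses the same classical triangulation as \cite[10.3]{rezk}, without the
theory of covers.  Lemma \ref{lemma-square} is a dual form of a homotopy
pullback square in the proof of \cite[13.9]{rezk}.  What we have not
found in the literature is the localization at $K\ra K/\epsilon$, with
\eqref{prop-complete} and \eqref{lemma-collapse}.

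\subsection{Organization of the paper}

Section~\ref{sec-spaces} fixes notation.  Section~\ref{sec-complete}
recalls complete Segal spaces and characterizes them by a collapsing
map.  The theorem is stated in Section~\ref{sec-main}.
Section~\ref{sec-loc} reduces it to a statement about products with an
interval, which is checked for the Segal maps in
Section~\ref{sec-segal} and for collapsing maps in
Section~\ref{sec-collapse}.

\section{Simplicial spaces}\label{sec-spaces}

This section collects notation and standard facts.

\subsection{Notation}

A \dfn{space} is a simplicial set, and $\sS$ is the category of
simplicial spaces.  We write $\Map(X,Y)$ for the mapping space and $Y^X$
for the internal hom-object, so that
$\Map(X\times Y,W)\cong\Map(X,W^Y)$.

For a poset $R$, let $F(R)$ be the simplicial space which in degree $k$
is the discrete set of monotone maps $[k]\ra R$.  The functor $F$
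preserves products.  Put $F(n)=F([n])$; then $\Map(F(n),W)\cong W_n$.
We name the faces of $F(n)$ by their vertices.  The \dfn{spine}
$G(n)\subseteq F(n)$ is the union of the edges $\{j-1,j\}$, and
$\phi^n\colon G(n)\ra F(n)$ is its inclusion, for $n\geq2$.

Given a monomorphism $e\colon F(1)\ra P$, we write
$P/e=P\amalg_{F(1)}F(0)$, and call the quotient map
$c_e\colon P\ra P/e$ the \dfn{collapse} of the edge $e$.

\subsection{The Reedy structure}

The Reedy model structure on $\sS$ is simplicial.  Its weak equivalences
are the degreewise ones, and its cofibrations are the monomorphisms
\cite[15.8.7]{hirschhorn}.  Consequently the following hold for Reedy
fibrant $V$ and $W$ and for arbitrary $X$.
\begin{enumerate}
\item[(R1)] $\Map(X,W)$ is a Kan complex, and $\Map(-,W)$ takes
monomorphisms to Kan fibrations.
\item[(R2)] $\Map(X,-)$ takes a Reedy weak equivalence $V\ra W$ to a
weak equivalence.
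\item[(R3)] $W^X$ is Reedy fibrant, because $X\times(-)$ preserves
monomorphisms and degreewise weak equivalences.
\end{enumerate}

\subsection{Cartesian model structures}

A model structure on $\sS$ is \dfn{compatible with the cartesian
closure} if, for all cofibrations $i\colon A\ra B$ and
$j\colon C\ra D$, the map
\begin{equation}\label{eq-corner}
(A\times D)\amalg_{A\times C}(B\times C)\ra B\times D
\end{equation}
is a cofibration, and is a weak equivalence whenever $i$ or $j$ is one.
By adjunction, it is the same to ask that $X^B\ra X^A\times_{Y^A}Y^B$ be
a fibration for each cofibration $A\ra B$ and fibration $X\ra Y$, and a
trivial one if either of these is trivial.

\section{Complete Segal spaces}\label{sec-complete}

In this section we recall the definitions of \cite[\S\S4--6]{rezk} and
turn completeness into a locality condition.

\subsection{Definitions}

A \dfn{Segal space} is a Reedy fibrant $W$ such that $\Map(\phi^n,W)$ is
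a weak equivalence for every $n\geq2$.  For vertices $x,y\in W_0$, let
$\map(x,y)$ be the fiber of $(d_1,d_0)\colon W_1\ra W_0\times W_0$ over
$(x,y)$, and let $\id_x=s_0x$.  Two vertices of $\map(x,y)$ are
\dfn{homotopic}, written $\sim$, if they are in the same component.

A vertex $k\in W_2$ exhibits $d_1k$ as a composite $d_0k\circ d_2k$.  A
vertex $g\in\map(x,y)$ is a \dfn{homotopy equivalence} if
$g\circ f\sim\id_y$ and $h\circ g\sim\id_x$ for some $f$ and $h$.
Explicitly, this means that there are vertices $k,l\in W_2$ with
\begin{equation}\label{eq-inverses}
d_0k=g=d_2l,\qquad d_1k\sim\id_y,\qquad d_1l\sim\id_x.
\end{equation}
Let $W_{\hoequiv}\subseteq W_1$ be the union of the components which
contain a homotopy equivalence.  It contains the image of $s_0$, since
for $g=\id_x$ we can take $k=l=s_0s_0x$.  The Segal space $W$ is
\dfn{complete} if $s_0\colon W_0\ra W_{\hoequiv}$ is a weak equivalence.

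\subsection{An edge with two inverses}

Take the union of the triangles $\{0,1,2\}$ and $\{1,2,3\}$ in $F(3)$,
and collapse each of the edges $\{0,2\}$ and $\{1,3\}$ to a point.  Call
the result $K$, and let $\epsilon\colon F(1)\ra K$ be the edge
$\{1,2\}$.  The two ends of $\epsilon$ remain distinct, so $\epsilon$ is
a monomorphism.

\begin{prop}\label{prop-complete}
A Segal space $W$ is complete if and only if $\Map(c_\epsilon,W)$ is a
weak equivalence.
\end{prop}
\begin{proof}
There is a pullback square of Kan complexes
$$\xymatrix@C=50pt{
{\Map(K/\epsilon,W)} \ar[r]^-{\Map(c_\epsilon,W)} \ar[d]
& {\Map(K,W)} \ar[d]^{p=\Map(\epsilon,W)} \\
{W_0} \ar[r]^-{s_0} & {W_1}
}$$
and $p$ is a fibration by (R1).  The homotopy fiber of the top map over
a vertex $u$ is therefore weakly equivalent to that of $s_0$ over
$p(u)$.  So the top map is a weak equivalence if and only if $s_0$ has
contractible homotopy fibers over the image of $p$.  It remains to see
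that this image is $W_{\hoequiv}$.

A vertex of $\Map(K,W)$ lying over $g$ is a pair $(k,l)$ satisfying
\eqref{eq-inverses} with equalities in place of the two homotopies.
Thus every vertex in the image of $p$ is a homotopy equivalence.

Conversely, let $g,k,l$ satisfy \eqref{eq-inverses}, and let
$\partial F(2)$ be the union of the three edges of $F(2)$.  A path from
$d_1k$ to $\id_y$ in $\map(y,y)$, together with the constant paths at
$d_0k$ and $d_2k$, defines a path in $\Map(\partial F(2),W)$.  Lift it
along the fibration $W_2\ra\Map(\partial F(2),W)$, starting at $k$.  The
lift ends at a vertex $k'$ with $d_0k'=g$ and $d_1k'=\id_y$.  Adjusting
$l$ in the same way, we find that $g$ is in the image of $p$.

The vertices in the image of $p$ are thus exactly the homotopy
equivalences.  Since the image of a Kan fibration is a union of
components, the image of $p$ is $W_{\hoequiv}$.
\end{proof}

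\section{Model category structures}\label{sec-main}

We can now state the result.  For complete Segal spaces it is
\cite[7.2]{rezk}, and for Segal spaces it is \cite[7.1]{rezk}.

\begin{thm}\label{thm-main}
Let $\mathcal{C}$ be either the class of Segal spaces or the class of
complete Segal spaces.  Then $\sS$ has a simplicial closed model
structure in which:
\begin{enumerate}
\item a map is a cofibration if and only if it is a monomorphism;
\item an object is fibrant if and only if it belongs to $\mathcal{C}$;
\item a map $g$ is a weak equivalence if and only if $\Map(g,W)$ is one
for all $W\in\mathcal{C}$;
\item every Reedy weak equivalence is a weak equivalence, and every weak
equivalence between objects of $\mathcal{C}$ is a Reedy weak
equivalence.
\end{enumerate}
This structure is compatible with the cartesian closure.
\end{thm}

The first case is proved in Section~\ref{sec-segal} and the second in
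Section~\ref{sec-collapse}.

\begin{cor}
If $W\in\mathcal{C}$, then $W^X\in\mathcal{C}$ for every simplicial
space $X$.
\end{cor}
\begin{proof}
Apply the adjoint form of compatibility to the cofibration
$\varnothing\ra X$ and the fibration $W\ra F(0)$.
\end{proof}

\section{Localizations}\label{sec-loc}

In this section $S$ is an arbitrary set of maps in $\sS$.  An object $W$
is \dfn{$S$-local} if it is Reedy fibrant and $\Map(f,W)$ is a weak
equivalence for all $f\in S$.  A map $g$ is an \dfn{$S$-equivalence} if
$\Map(g,W)$ is a weak equivalence for all $S$-local $W$.

The Reedy structure is left proper, cellular and simplicial, and all its
objects are cofibrant.  The general existence theorem for localizations
therefore takes the following form.

\begin{thm}[Hirschhorn {\cite[4.1.1, 3.1.5, 3.2.13]{hirschhorn}}]
\label{thm-loc}
There is a simplicial model structure on $\sS$ whose cofibrations are
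the monomorphisms, whose weak equivalences are the $S$-equivalences, and
whose fibrant objects are the $S$-local objects.  Reedy weak
equivalences are $S$-equivalences, and $S$-equivalences between
$S$-local objects are Reedy weak equivalences.
\end{thm}

We call this the \dfn{$S$-local structure}.  The following closure
properties will be used throughout.

\begin{lemma}\label{lemma-closure}
The $S$-equivalences contain $S$, satisfy two out of three, and are
closed under finite coproducts.  The pushout of an $S$-equivalence $g$
along a map $u$ is an $S$-equivalence if $g$ or $u$ is a monomorphism.
\end{lemma}
\begin{proof}
Apply $\Map(-,W)$ with $W$ an $S$-local object.  The first sentence is
then clear.  The pushout becomes the pullback of the weak equivalence
$\Map(g,W)$ along $\Map(u,W)$, and one of these two maps is a fibration
by (R1).  Such a pullback of spaces is a weak equivalence.
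\end{proof}

\begin{prop}\label{prop-criterion}
Suppose that $f\times F(1)$ is an $S$-equivalence for every $f\in S$.
Then the $S$-local structure is compatible with the cartesian closure.
\end{prop}
\begin{proof}
Let $W$ be $S$-local.  By (R3) and the hypothesis, $W^{F(1)}$ is
$S$-local, since $\Map(f,W^{F(1)})\cong\Map(f\times F(1),W)$.  By
induction so is $W^{F(1)^n}$.  The poset $[n]$ is a retract of $[1]^n$:
send $j$ to the sequence of $j$ ones followed by $n-j$ zeros, and send a
sequence to its sum.  Hence $W^{F(n)}$ is a retract of $W^{F(1)^n}$, and
is $S$-local.

Let $g$ be any $S$-equivalence.  In degree $n$ the map $W^g$ is
$\Map(g,W^{F(n)})$, so $W^g$ is a Reedy weak equivalence between Reedy
fibrant objects.  By (R2), the map $\Map(X,W^g)\cong\Map(X\times g,W)$
is a weak equivalence.  Thus $X\times g$ is an $S$-equivalence for every
$X$.

Now let $i\colon A\ra B$ and $j\colon C\ra D$ be monomorphisms.  The map
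\eqref{eq-corner} is the inclusion of a union of two subobjects.  If $j$
is an $S$-equivalence, then so are $A\times j$ and, by
\eqref{lemma-closure}, its pushout
$B\times C\ra(A\times D)\amalg_{A\times C}(B\times C)$.  This pushout
followed by \eqref{eq-corner} is the $S$-equivalence $B\times j$, so
\eqref{eq-corner} is an $S$-equivalence.  The case of $i$ is symmetric.
\end{proof}

\section{The Segal space model structure}\label{sec-segal}

Here we verify the hypothesis of \eqref{prop-criterion} for the spine
inclusions.

\begin{lemma}\label{lemma-prism}
If $S$ contains $\phi^k$ for all $k\geq2$, then $\phi^n\times F(1)$ is
an $S$-equivalence for all $n\geq2$.
\end{lemma}
\begin{proof}
The prism $F(n)\times F(1)=F([n]\times[1])$ is the union of the
subobjects $C_0,\dots,C_n$, where $C_i\cong F(n+1)$ is spanned by the
chain
$$(0,0)<\dots<(i,0)<(i,1)<\dots<(n,1).$$
Let $D_0=\varnothing$, and for $i\geq1$ let $D_i$ be the face of $C_i$
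which omits $(i,0)$.  Then $D_i=C_i\cap(C_0\cup\dots\cup C_{i-1})$.  Put
$A=G(n)\times F(1)$ and $A_i=A\cap C_i$, and consider the inclusions
$$\operatorname{spine}(C_i)\subseteq A_i\subseteq A_i\cup D_i\subseteq C_i.$$

The object $A_i$ consists of the spine of $C_i$ and the one or two
triangles on three consecutive vertices which include both $(i,0)$ and
$(i,1)$.  So the first inclusion is a composite of one or two pushouts
of $\phi^2$.  For $i\geq1$ the face $D_i$ projects isomorphically to
$F(n)$, so $A_i\cap D_i$ is the spine of $D_i$, and the second inclusion
is a pushout of $\phi^n$.  For $i=0$ the second inclusion is an
identity.  The composite of all three is $\phi^{n+1}$.  By
\eqref{lemma-closure}, the third inclusion is an $S$-equivalence.

Now adjoin $C_0,\dots,C_n$ to $A$ in this order.  The simplex $C_i$
meets what is already present in $A_i\cup D_i$.  Each step is therefore
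a pushout of $A_i\cup D_i\ra C_i$, and so is an $S$-equivalence.
\end{proof}

\begin{proof}[Proof of \eqref{thm-main} for Segal spaces]
Take $S=\{\phi^n\}_{n\geq2}$, and apply \eqref{thm-loc},
\eqref{prop-criterion} and \eqref{lemma-prism}.
\end{proof}

\section{The complete Segal space model structure}\label{sec-collapse}

It remains to verify the hypothesis of \eqref{prop-criterion} for
collapsing maps.  Let $Q$ be the square $F(1)\times F(1)$ with each of
the edges $F(1)\times\{0\}$ and $F(1)\times\{1\}$ collapsed to a point.
Projection to the second factor induces a map $q\colon Q\ra F(1)$.

\begin{lemma}\label{lemma-square}
If $\phi^2\in S$, then $q$ is an $S$-equivalence.
\end{lemma}
\begin{proof}
Cutting the square along its diagonal presents $Q$ as a pushout
$B\amalg_{F(1)}B'$.  Here $B$ is $F(2)$ with $\{0,1\}$ collapsed, $B'$
is $F(2)$ with $\{1,2\}$ collapsed, and the two are glued along
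$\{0,2\}$.

The edge $\{1,2\}\colon F(1)\ra B$ is the pushout of $\phi^2$ along the
map $G(2)\ra F(1)$ which collapses $\{0,1\}$, so it is an
$S$-equivalence.  It is a section of $q|B$, so $q|B$ is an
$S$-equivalence.  The same holds for $q|B'$, using the edge $\{0,1\}$.

The diagonal $F(1)\ra B$ is another section of $q|B$, so it is a
monomorphism and an $S$-equivalence.  Hence its pushout $B'\ra Q$ is an
$S$-equivalence.  The composite of $B'\ra Q$ with $q$ is $q|B'$, and the
lemma follows by two out of three.
\end{proof}

\begin{lemma}\label{lemma-collapse}
Let $e\colon F(1)\ra P$ be any monomorphism.  If $S$ contains $\phi^2$
and $c_e$, then $c_e\times F(1)$ is an $S$-equivalence.
\end{lemma}
\begin{proof}
Factor $c_e\times F(1)$ as the bottom row of the diagram
$$\xymatrix{
{F(1)\times F(1)} \ar[r] \ar[d]_{e\times F(1)}
& {Q} \ar[r]^-{q} \ar[d] & {F(0)\times F(1)} \ar[d] \\
{P\times F(1)} \ar[r]^-{a} & {Y} \ar[r]^-{b} & {(P/e)\times F(1)}
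}$$
in which the left square is a pushout.  The outer rectangle is a
pushout, because $(-)\times F(1)$ preserves colimits.  Hence the right
square is a pushout too.

The map $a$ collapses the copies of $e$ in $P\times\{0\}$ and
$P\times\{1\}$.  It is therefore the pushout of $c_e\amalg c_e$ along
the monomorphism $P\times\{0\}\amalg P\times\{1\}\ra P\times F(1)$.  The
map $b$ is the pushout of $q$ along $Q\ra Y$, which is a monomorphism
because it is a pushout of $e\times F(1)$.  Both $a$ and $b$ are
$S$-equivalences, by \eqref{lemma-closure} and \eqref{lemma-square}.
\end{proof}

\begin{proof}[Proof of \eqref{thm-main} for complete Segal spaces]
Take $S=\{\phi^n\}_{n\geq2}\cup\{c_\epsilon\}$.  By
\eqref{prop-complete}, the $S$-local objects are exactly the complete
Segal spaces, so \eqref{thm-loc} gives a simplicial model structure with
properties (1)--(4).  By \eqref{lemma-prism} and \eqref{lemma-collapse},
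the map $f\times F(1)$ is an $S$-equivalence for every $f\in S$.
Compatibility with the cartesian closure follows from
\eqref{prop-criterion}.
\end{proof}

\begin{rem}
The shape of $K$ was used only to identify the image of $p$ in
\eqref{prop-complete}.  So the same proof shows that localizing at the
$\phi^n$ and at the collapses of \emph{any} set of monomorphisms
$e\colon F(1)\ra P_e$ gives a model structure compatible with the
cartesian closure.  Its fibrant objects are the Segal spaces for which
$s_0\colon W_0\ra W_1$ has contractible homotopy fiber over each map
$F(1)\ra W$ that extends along one of the $e$.  The empty set gives
Segal spaces, $\{\epsilon\}$ gives complete Segal spaces, and the
identity of $F(1)$ gives the Reedy fibrant simplicial spaces which are
constant up to homotopy.
\end{rem}

\end{document}
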